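\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\title{Speed of premalignant mutant clones in multilayered tissue:\\ a short proof by Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A premalignant clone spreading through the proliferating layers of an epithelium can be described by the biased voter model on $w$ stacked square lattices. Foo, Gunnarsson, Leder and Storey found the exact asymptotics of its speed as the selective advantage tends to zero. Their proof compares the dual process with a sequence of branching random walks and with oriented percolation. We give a short proof that works with the forward process alone. The upper and lower bounds each come from applying the generator to one explicit function of the configuration. The argument shows directly that the rescaled asymptotic shape converges to a Euclidean disk.
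\end{abstract}

\section{Introduction}

Many epithelial cancers arise inside a patch of cells that already carries a mildly advantageous mutation. The speed at which such a patch grows affects both the waiting time for cancer and the amount of premalignant tissue that surrounds the tumor. Williams and Bjerknes \cite{WB} modeled this growth by the process now called the biased voter model. Bramson and Griffeath \cite{BG1,BG2} proved that a surviving clone grows linearly and has a deterministic asymptotic shape, but their theorem does not identify the speed.

Durrett, Foo and Leder \cite{DFL} studied the speed on $\Z^d$ when the selective advantage $\beta$ is small. Foo, Gunnarsson, Leder and Storey \cite{FGLS} treated $w$ stacked copies of $\Z^2$, a model of stratified tissue, and showed that the speed is asymptotic to an explicit multiple of $\sqrt{\beta/\log(1/\beta)}$. Their proof uses the dual system of branching coalescing random walks. Building on Durrett and Z\"ahle \cite{DZ}, they prune the dual, couple it with several branching random walks, and obtain the lower bound from a block construction. We are not aware of an earlier proof by a different route.

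In this work, we derive their theorem from two generator inequalities, each valid for every finite configuration. The proof uses no dual process, pruning or percolation. Selection acts on edges that join cells of different types, and the difficulty is that the number of these edges is not explicit. We never estimate it. Instead, we add to the population size a small multiple of a count of pairs of unlike cells, weighted by a Green function, whose drift cancels the edge term. An exponentially weighted version of this function gives the upper bound, and a logarithmic version gives the lower bound. Apart from the shape theorem, which defines the speed, we quote only the local central limit theorem on $\Z$ and the isoperimetric inequality in the plane.

The ingredients have precedents. Sturm and Swart \cite{SS} replaced a duality argument for one-dimensional voter interfaces by a generator calculation for a count of unlike pairs, and Sun, Swart and Yu \cite{SSY} extended this to biased voter models. Removing a rapidly fluctuating term by a small correction is the perturbed test function method; see Kurtz \cite{Kurtz}. The connection between weak selection and reaction-diffusion equations is developed for $d\ge3$ by Cox, Durrett and Perkins \cite{CDP}. Finally, our lower bound adapts to the particle system an idea of Benguria and Depassier \cite{BD}, who bound the speed of a reaction-diffusion front using a decreasing trial function and the inequality of arithmetic and geometric means.

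Section \ref{sec:model} defines the model and states the theorem. Section \ref{sec:outline} introduces the two Lyapunov functions and states five lemmas. We deduce the theorem from them in Section \ref{sec:main} and prove them in Section \ref{sec:lemmas}.

\begin{notation*}
A sum with no stated range runs over $\Lambda:=\Z^2\times\Z_w$, where $\Z_w$ is the group of integers modulo $w$. We write $*$ for convolution on $\Lambda$ and $\|u\|_1:=\sum|u|$. For $x\in\Lambda$ and $\theta\in\R^2$, set $\hat x:=(x_1,x_2)$ and $\theta\cdot x:=\theta\cdot\hat x$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector, the cardinality of a finite set, or the area of a planar region. We write $a\sim b$ if $a/b\to1$.
\end{notation*}

\section{Model and statement of main result}\label{sec:model}

Fix $w\ge1$. The neighbors of $x\in\Lambda$ are the distinct sites other than $x$ among $x\pm e_1$, $x\pm e_2$, $x\pm e_3$. Let $q$ be the uniform distribution on the neighbors of $0$. Then $q(\pm e_1)=q(\pm e_2)=p_w/4$, where
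\[
p_1:=1,\qquad p_2:=4/5,\qquad p_w:=2/3\quad(w>2).
\]
Each site holds a normal cell or a mutant cell. Normal cells divide at rate $1$ and mutant cells at rate $1+\beta$. At a division, a uniformly chosen neighbor takes on the type of the dividing cell. Let $\xi_t$ be the set of mutant sites at time $t$, with $\xi_0=\{0\}$. By the gambler's ruin formula, the survival event $S:=\{\xi_t\ne\varnothing\text{ for all }t\}$ has probability $\beta/(1+\beta)>0$.

The speed is defined through the Bramson--Griffeath shape theorem \cite{BG1,BG2}; see \cite{FGLS} for $w>1$. It states that for each $\beta>0$ there is a compact convex set $X=X(\beta)\subseteq\R^2$, with the symmetries of $\Z^2$ and with $0$ in its interior, such that almost surely on $S$, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:shape}
\{x\in\Lambda:\hat x\in(1-\varepsilon)tX\}\subseteq\xi_t\subseteq\{x\in\Lambda:\hat x\in(1+\varepsilon)tX\}\quad\text{for all large }t.
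\end{equation}
The asymptotic shape is $X\times\Z_w$, and its radius is $c_w(\beta):=\max\{z_1:z\in X\}$. Note that \eqref{eq:shape} says nothing about how $X$ depends on $\beta$.

\begin{theorem}\label{thm:main}
Let $w\ge1$, $a_w:=p_w\sqrt{\pi w}$ and $h(\beta):=(1/\beta)\log(1/\beta)$. Then
\[
c_w(\beta)\sim a_w/\sqrt{h(\beta)},\qquad\beta\to0.
\]
More precisely, let $B$ be the closed unit disk in $\R^2$. For each $\varepsilon\in(0,1)$ and all sufficiently small $\beta$,
\begin{equation}\label{eq:disk}
(1-\varepsilon)B\subseteq a_w^{-1}\sqrt{h(\beta)}\,X(\beta)\subseteq(1+\varepsilon)B.
\end{equation}
\end{theorem}

The first assertion is Theorem 1 of \cite{FGLS}. The second implies the first, and it corresponds to the remark in \cite{FGLS} that the same asymptotics hold in every horizontal direction.

\section{Outline of proof of main result}\label{sec:outline}

In this section and in Section \ref{sec:lemmas}, we fix $\delta\in(0,1)$ and let $\beta\to0$. Constants $C$, constants implied by $O(\cdot)$, and the meaning of ``sufficiently small $\beta$'' depend only on $w$ and $\delta$. In particular, all estimates are uniform in the configuration.

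\subsection{The generator}

Identify a finite set $\xi\subseteq\Lambda$ with its indicator function, and write $\eta:=1-\xi$. Define
\[
\Delta u(x):=\sum_zq(z)\big(u(x+z)-u(x)\big),\qquad d(x):=|\Delta\xi(x)|,\qquad N:=\sum d.
\]
Thus $d(x)$ is the fraction of neighbors of $x$ whose type differs from that of $x$, and $x$ changes type at rate $(1+\beta\eta(x))d(x)$. This changes $\xi(x)$ by $s(x):=1-2\xi(x)$, and $sd=\Delta\xi$.

Let $\xi^y$ be $\xi$ with the type at $y$ changed, and set $\partial_yF(\xi):=F(\xi^y)-F(\xi)$. The generator and its neutral part are
\[
\cL F=\sum_y(1+\beta\eta(y))\,d(y)\,\partial_yF,\qquad \cL_0F=\sum_yd(y)\,\partial_yF.
\]
Since $\eta d=(d+\Delta\xi)/2$, we have
\begin{equation}\label{eq:Lxi}
\cL\,\xi(x)=(1+\beta/2)\,\Delta\xi(x)+(\beta/2)\,d(x).
\end{equation}
The following product rule supplies a term that can cancel the last term of \eqref{eq:Lxi}.

\begin{lemma}[Product rule]\label{lem:product}
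Let $A(x)=A(\xi,x)$ be summable in $x$ for each finite $\xi$. Then
\[
\cL_0\sum\eta A=\sum\eta\,(\Delta A+\cL_0A)-\sum_x\Delta\xi(x)\,\partial_xA(x).
\]
\end{lemma}
\begin{proof}
Section \ref{pf:product}.
\end{proof}

Let $T_n$ be the time of the $n$-th jump of $(\xi_t)$. Only finitely many configurations can be reached in $n$ jumps, so Dynkin's formula applies to any function up to time $t\wedge T_n$. The total jump rate is at most $(2+\beta)|\xi|$, and $(|\xi_t|)$ is dominated by a Yule process of rate $1+\beta$. Hence
\begin{equation}\label{eq:yule}
T_n\to\infty\ \text{ a.s.}\qquad\text{and}\qquad\E\sup_{\tau\le t}|\xi_\tau|<\infty.
\end{equation}

\subsection{The averaging kernel}

Let $(Z_t)$ be the random walk on $\Lambda$ with generator $\Delta$ and $Z_0=0$. Set
\[
\lambda:=\frac{\beta}{\sqrt{\log(1/\beta)}},\qquad k(x):=\int_0^\infty\lambda e^{-\lambda t}\,\P(Z_t=x)\,dt.
\]
Then $k$ is a symmetric probability distribution on $\Lambda$. For $\theta\in\R^2$, let
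\[
\kappa(\theta):=\sum_zq(z)(e^{\theta\cdot z}-1)=\frac{p_w}2(\cosh\theta_1+\cosh\theta_2-2).
\]

\begin{lemma}[Properties of $k$]\label{lem:kernel}
We have $\Delta k=\lambda(k-1_{\{0\}})$, and $\sum_xk(x)e^{\theta\cdot x}=\lambda/(\lambda-\kappa(\theta))$ whenever $\kappa(\theta)<\lambda$. As $\beta\to0$,
\[
k(0)\sim\frac{\lambda\log(1/\beta)}{p_w\pi w},\qquad \sum k^2=(k*k)(0)=O(\lambda).
\]
\end{lemma}
\begin{proof}
Section \ref{pf:kernel}.
\end{proof}

We define three parameters,
\begin{equation}\label{eq:param}
\gamma:=\frac{\beta}{2k(0)},\qquad r:=2\lambda\gamma,\qquad v:=\sqrt{p_wr}.
\end{equation}
By Lemma \ref{lem:kernel}, as $\beta\to0$,
\begin{equation}\label{eq:orders}
\lambda/\beta\to0,\qquad\gamma\to0,\qquad r\sim p_w\pi w/h(\beta),\qquad v\sim a_w/\sqrt{h(\beta)}.
\end{equation}
Our goal is therefore to show that $X$ is close to the disk of radius $v$. We will use the local mutant densities $f:=k*\xi$ and $g:=k*f$. They take values in $[0,1]$, each has sum $|\xi|$, and
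\begin{equation}\label{eq:resolvent}
\Delta f=\lambda(f-\xi),\qquad\Delta g=\lambda(g-f).
\end{equation}

\subsection{Intuition for main result}

This subsection is motivation and is not used in the proof. By \eqref{eq:Lxi}, $\cL|\xi|=\beta N/2$. Lemma \ref{lem:product} with $A=f$ gives $\cL_0\sum\eta f=2\lambda\sum\eta f-k(0)N$. The parameter $\gamma$ is chosen to cancel the two multiples of $N$:
\[
\cL\Big(|\xi|+\gamma\sum\eta f\Big)=r\sum(1-\xi)f+o(\beta)N.
\]
This suggests that the local density follows the Fisher--KPP equation $u_t=(p_w/4)\nabla^2u+ru(1-u)$, whose spreading speed is $v$. For that equation, an upper bound on the speed comes from differentiating $\int e^{\theta\cdot x}u$ in time, and a lower bound comes from differentiating $\int\log(1+u/\delta)$. We carry out the same two computations for the particle system, with a correction term in each.

The choice of $\lambda$ ensures that $\sum k^2\ll\beta\ll k(0)$. The first relation makes the noise in $f$ negligible compared with selection. The second makes the correction small.

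\subsection{Upper bound argument}

For $\theta\in\R^2$, set $\rho(x):=e^{\theta\cdot x/2}$ and define
\[
U_\theta:=\sum_{x\in\xi}\rho(x)^2,\qquad V_\theta:=\sum_{x\in\xi,\ y\notin\xi}\rho(x)\rho(y)k(x-y),\qquad W_\theta:=U_\theta+(1+\delta)\gamma V_\theta.
\]
The factor $1+\delta$ leaves the edge term in $\cL W_\theta$ with a negative coefficient, so that it can be dropped. This gives the following bound.

\begin{lemma}[Exponential moments]\label{lem:upper}
For sufficiently small $\beta$, all $\theta\in\R^2$ with $|\theta|=2r/v$, and all $t\ge0$,
\[
\E\sum_{x\in\xi_t}e^{\theta\cdot x}\le2e^{(1+\delta)v|\theta|t}.
\]
\end{lemma}
\begin{proof}
Section \ref{pf:upper}.
\end{proof}

\subsection{Lower bound argument}

For $a\in[0,1]$, define
\[
\varphi(a):=\frac1{a+\delta},\qquad\sigma(a):=a(1-a)\varphi(a),\qquad\Phi(a):=\int_0^a\varphi,\qquad\Theta(a):=\int_0^a\sigma\varphi.
\]
Note that $\varphi\ge1/2$, $\varphi'=-\varphi^2$ and $0\le\sigma\le1$. Moreover,
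\begin{equation}\label{eq:PhiTheta}
\Phi(1)=\log(1+1/\delta),\qquad0\le\Phi(1)-\Theta(1)=\int_0^1\frac{\delta+a^2}{(a+\delta)^2}\,da\le2.
\end{equation}
The second Lyapunov function is $W$, where
\[
U:=\sum\Phi(f),\qquad V:=\sum\eta f\varphi(g),\qquad W:=U+(1-\delta)\gamma V.
\]
It satisfies $0\le W\le C|\xi|$. This time, the factor $1-\delta$ leaves the edge term with a positive coefficient. To state the estimates, we introduce the horizontal gradient and the Dirichlet form,
\[
\nabla u(x):=\big(u(x+e_i)-u(x)\big)_{i=1,2},\qquad\cE(u):=\frac12\sum_{x,z}q(z)\big(u(x+z)-u(x)\big)^2\ge\frac{p_w}4\sum|\nabla u|^2.
\]

\begin{lemma}[Drift of the correction]\label{lem:corrector}
For sufficiently small $\beta$ and all finite $\xi$,
\[
\cL V=2\lambda\sum\sigma(f)-k(0)\sum\varphi(g)d+O\big(\cE(f)+\beta N\big).
\]
\end{lemma}
\begin{proof}
Section \ref{pf:corrector}.
\end{proof}

After multiplication by $\gamma$, both error terms are absorbed by positive terms in $\cL U$. We are left with an inequality which says, roughly, that the area of the clone grows at rate at least $v$ times its perimeter.

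\begin{lemma}[Drift of $W$]\label{lem:lower}
For sufficiently small $\beta$ and all finite $\xi$,
\[
\cL W\ge(1-\delta)\,v\sum|\nabla\Theta(f)|.
\]
\end{lemma}
\begin{proof}
Section \ref{pf:lower}.
\end{proof}

\section{Proof of main result}\label{sec:main}

We use the isoperimetric inequality in the following form \cite[Chapter 14]{Maggi}: for a bounded measurable set $X\subseteq\R^2$,
\begin{equation}\label{eq:iso}
\Per(X):=\sup\Big\{\int_X\dv Y:\ Y\in C_c^\infty(\R^2;\R^2),\ |Y|\le1\Big\}\ge2\sqrt{\pi|X|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta\in(0,1)$, and fix $\beta$ small enough for Lemmas \ref{lem:upper} and \ref{lem:lower}. In Steps 1--3, asymptotic notation refers to $t\to\infty$ with $\beta$ fixed.

\medskip\noindent\textbf{Step 1: $X$ lies in a disk.}
Let $z$ be an interior point of $X$, and set $x_t:=(\lfloor tz_1\rfloor,\lfloor tz_2\rfloor,0)$. By \eqref{eq:shape}, $\P(x_t\in\xi_t)\to\P(S)>0$. Lemma \ref{lem:upper} then forces $\theta\cdot z\le(1+\delta)v|\theta|$ for every $\theta$ of length $2r/v$. Hence
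\begin{equation}\label{eq:outer}
X\subseteq(1+\delta)vB.
\end{equation}

\medskip\noindent\textbf{Step 2: $W$ measures area.}
Let $\chi_t$ be the indicator of $\{x:\hat x\in tX\}$, and let $f_t:=k*\xi_t$. Since $X$ is compact and convex, $\|\chi_t\|_1\sim w|X|t^2$, and $\|\chi_t(\cdot-y)-\chi_t\|_1=o(t^2)$ for each fixed $y$. By dominated convergence, $\|k*\chi_t-\chi_t\|_1=o(t^2)$. Convolution with $k$ is a contraction for $\|\cdot\|_1$, so \eqref{eq:shape} gives
\begin{equation}\label{eq:L1}
\|\xi_t-\chi_t\|_1+\|f_t-\chi_t\|_1=o(t^2)\qquad\text{a.s. on }S.
\end{equation}
Now $\Phi$ is Lipschitz, $0\le V\le\|f-\xi\|_1/\delta$, and $W(\varnothing)=0$. Therefore $t^{-2}W(\xi_t)\to w\Phi(1)|X|1_S$ almost surely.

To take expectations, let $\theta$ range over the four vectors $\pm(2r/v)e_i$, $i=1,2$, and note that
\[
|\xi_t|\le w(6vt+1)^2+\sum_\theta\sum_{x\in\xi_t}e^{\theta\cdot x-3v|\theta|t}.
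\]
The double sum tends to $0$ in $L^1$ by Lemma \ref{lem:upper}. Since $0\le W\le C|\xi|$, the variables $t^{-2}W(\xi_t)$ are uniformly integrable along any sequence $t\to\infty$. Thus
\begin{equation}\label{eq:area}
t^{-2}\,\E W(\xi_t)\to\P(S)\,w\,\Phi(1)\,|X|.
\end{equation}

\medskip\noindent\textbf{Step 3: $X$ has large area.}
Set $R_t:=\sum|\nabla\Theta(f_t)|$, and fix a vector field $Y$ as in \eqref{eq:iso}. Summation by parts gives
\[
R_t\ge-\sum_xY(\hat x/t)\cdot\nabla\Theta(f_t)(x)=\frac1t\sum_x\Theta(f_t(x))\big((\dv Y)(\hat x/t)+O(1/t)\big).
\]
By \eqref{eq:L1}, almost surely on $S$ we have $\|\Theta(f_t)-\Theta(1)\chi_t\|_1=o(t^2)$, so the right side equals $t\,w\,\Theta(1)\int_X\dv Y+o(t)$. Applying Fatou's lemma to $R_t/t\ge0$ and then taking the supremum over $Y$, we obtain
\begin{equation}\label{eq:per}
\liminf_{t\to\infty}t^{-1}\E R_t\ge\P(S)\,w\,\Theta(1)\Per(X).
\end{equation}
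By Lemma \ref{lem:lower} and Dynkin's formula, $\E W(\xi_{t\wedge T_n})\ge(1-\delta)v\,\E\int_0^{t\wedge T_n}R_\tau\,d\tau$. Using \eqref{eq:yule} and $W\le C|\xi|$ to let $n\to\infty$, we get
\[
\E W(\xi_t)\ge(1-\delta)v\int_0^t\E R_\tau\,d\tau.
\]
Divide by $t^2$ and apply \eqref{eq:area}, \eqref{eq:per} and \eqref{eq:iso}. This yields
\[
\Phi(1)|X|\ge\tfrac12(1-\delta)v\,\Theta(1)\Per(X)\ge(1-\delta)v\,\Theta(1)\sqrt{\pi|X|}.
\]
Since $|X|>0$, it follows that
\begin{equation}\label{eq:inner}
|X|\ge\pi\alpha(\delta)^2v^2,\qquad\text{where }\alpha(\delta):=(1-\delta)\Theta(1)/\Phi(1).
\end{equation}

\medskip\noindent\textbf{Step 4: Conclusion.}
Let $\varepsilon\in(0,1)$, and let $m_\varepsilon>0$ be the area of the cap $\{z\in B:z_1>1-\varepsilon\}$. By \eqref{eq:PhiTheta}, $\alpha(\delta)\to1$ as $\delta\to0$. Choose $\delta<\varepsilon$ such that $\pi(1+\delta)^2-m_\varepsilon<\pi\alpha(\delta)^2$.

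Suppose that the convex set $v^{-1}X$ misses a point of $(1-\varepsilon)B$. A separating line shows that it then misses a rotated copy of the cap. By \eqref{eq:outer}, its area is at most $\pi(1+\delta)^2-m_\varepsilon$, which contradicts \eqref{eq:inner}. Hence $(1-\varepsilon)B\subseteq v^{-1}X\subseteq(1+\varepsilon)B$ for all sufficiently small $\beta$. Since $\varepsilon$ is arbitrary and $v\sim a_w/\sqrt{h(\beta)}$, this proves \eqref{eq:disk}, and with it the asymptotics of $c_w(\beta)$.
\end{proof}

\section{Proofs of lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:product}}\label{pf:product}

A change of type at $y$ changes $\eta(y)$ by $-s(y)$, so
\begin{equation}\label{eq:flip}
\partial_y\sum\eta A=\sum\eta\,\partial_yA-s(y)\big(A(y)+\partial_yA(y)\big).
\end{equation}
Multiply by $d(y)$ and sum over $y$. The lemma follows from $sd=\Delta\xi$ and $-\sum A\Delta\xi=\sum A\Delta\eta=\sum\eta\Delta A$. \qed

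\subsection{Proof of Lemma \ref{lem:kernel}}\label{pf:kernel}

The two identities follow on integrating $\frac{d}{dt}\P(Z_t=\cdot)=\Delta\P(Z_t=\cdot)$ and $\E e^{\theta\cdot Z_t}=e^{\kappa(\theta)t}$ against $\lambda e^{-\lambda t}$.

The three coordinates of $Z$ are independent. The first two are simple random walks on $\Z$ with jump rate $p_w/2$. By the local central limit theorem \cite[Chapter 2]{LL}, each is at $0$ with probability asymptotic to $(p_w\pi t)^{-1/2}$ as $t\to\infty$. The third converges in law to the uniform distribution on $\Z_w$. Hence $\P(Z_t=0)\sim1/(p_w\pi wt)$. The estimate for $k(0)$ follows, because $\int_1^\infty e^{-\lambda t}t^{-1}dt\sim\log(1/\lambda)\sim\log(1/\beta)$. Finally, $t\,\P(Z_t=0)$ is bounded, so
\[
\sum k^2=(k*k)(0)=\int_0^\infty\lambda^2te^{-\lambda t}\,\P(Z_t=0)\,dt\le C\lambda,
\]
where the first equality uses the symmetry of $k$. \qed

\subsection{Proof of Lemma \ref{lem:upper}}\label{pf:upper}

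By \eqref{eq:param} and \eqref{eq:orders}, $|\theta|^2=4r/p_w=o(\lambda)$. Hence, uniformly in the direction of $\theta$,
\[
\kappa(\theta)\sim r,\qquad m:=\sum k\rho=\frac{\lambda}{\lambda-\kappa(\theta/2)}\to1.
\]
Set $N_\theta:=\sum\rho^2d$. By \eqref{eq:Lxi},
\begin{equation}\label{eq:LUtheta}
\cL U_\theta=(1+\beta/2)\kappa(\theta)U_\theta+(\beta/2)N_\theta.
\end{equation}

Let $H(x,y):=\rho(x)\rho(y)k(x-y)$. Since $\sum_yH(x,y)=m\rho(x)^2$, we have $V_\theta\le mU_\theta$, and adding a site $x$ to $\xi$ increases $V_\theta$ by at most $m\rho(x)^2$. Therefore $(\cL-\cL_0)V_\theta\le\beta mN_\theta$. Lemma \ref{lem:kernel} gives $q*k\le(1+\lambda)k$. With subscripts indicating the variable on which $\Delta$ acts, it follows that
\begin{align*}
(\Delta_x+\Delta_y)H(x,y)&=\rho(x)\rho(y)\sum_zq(z)\big(\rho(z)+\rho(-z)\big)k(x-y+z)-2H(x,y)\\
&\le2\big((1+\lambda)\cosh(|\theta|/2)-1\big)H(x,y)=(2+o(1))\lambda H(x,y).
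\end{align*}
Apply Lemma \ref{lem:product} with $A(y):=\sum_x\xi(x)H(x,y)$. Here $\cL_0A(y)=\sum_x\xi(x)\Delta_xH(x,y)$ and $\partial_yA(y)=s(y)k(0)\rho(y)^2$. We obtain
\begin{equation}\label{eq:LVtheta}
\cL V_\theta\le(2+o(1))\lambda V_\theta-k(0)N_\theta+\beta mN_\theta.
\end{equation}
Since $2\lambda\gamma=r$ and $\gamma k(0)=\beta/2$, combining \eqref{eq:LUtheta} and \eqref{eq:LVtheta} gives, for sufficiently small $\beta$,
\[
\cL W_\theta\le(2+\delta+o(1))\,rU_\theta-\big(\delta/2-(1+\delta)\gamma m\big)\beta N_\theta\le2(1+\delta)rW_\theta.
\]
Thus $e^{-2(1+\delta)rt}W_\theta(\xi_t)$, stopped at $T_n$, is a nonnegative supermartingale. Its initial value is at most $1+(1+\delta)\gamma m\le2$. The lemma follows from Fatou's lemma, $U_\theta\le W_\theta$ and $2r=v|\theta|$. \qed

\subsection{Proof of Lemma \ref{lem:corrector}}\label{pf:corrector}

\noindent\textbf{Step 1: Apply the product rule.}
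Set
\[
A:=f\varphi(g),\qquad J:=\varphi(g)\Delta f+f\varphi'(g)\Delta g,\qquad k_2:=k*k.
\]
By Jensen's inequality, $\cE(g)\le\cE(f)$ and $\sum k_2^2\le\sum k^2=O(\lambda)$. The function $(a,b)\mapsto a\varphi(b)$ has bounded second derivatives on $[0,1]^2$. Taylor's formula, applied to $A(x+z)-A(x)$, therefore gives
\begin{equation}\label{eq:space}
\|\Delta A-J\|_1\le C\big(\cE(f)+\cE(g)\big)\le C\cE(f).
\end{equation}
Since $\partial_yf(x)=s(y)k(x-y)$ and $\partial_yg(x)=s(y)k_2(x-y)$, it also gives
\begin{equation}\label{eq:taylor}
\begin{split}
\partial_yA(x)={}&s(y)\big[\varphi(g(x))\,k(x-y)+f(x)\varphi'(g(x))\,k_2(x-y)\big]\\
&+O\big(k(x-y)^2+k_2(x-y)^2\big).
\end{split}
\end{equation}
We draw three consequences from \eqref{eq:taylor}.
\begin{itemize}
\item Multiplying by $d(y)$, summing over $y$ and using $sd=\Delta\xi$, we get $\|\cL_0A-J\|_1\le C\lambda N$.
\item Taking $y=x$ and using $k(0)^2\le k_2(0)=O(\lambda)$, we get
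\[
\Delta\xi(x)\,\partial_xA(x)=d(x)\big(k(0)\varphi(g(x))+O(\lambda)\big).
\]
\item Summing over $x$, we get $\|\partial_yA\|_1\le C$. By \eqref{eq:flip}, $|\partial_yV|\le C$, and so $|(\cL-\cL_0)V|\le C\beta N$.
\end{itemize}
As $\lambda\le\beta$, these facts, \eqref{eq:space} and Lemma \ref{lem:product} yield
\begin{equation}\label{eq:LV}
\cL V=2\sum\eta J-k(0)\sum\varphi(g)d+O\big(\cE(f)+\beta N\big).
\end{equation}

\medskip\noindent\textbf{Step 2: Replace $\xi$ and $g$ by $f$.}
Let $F:[0,1]^2\to\R$ have Lipschitz constant at most $C$, so that $\cE(F(f,g))\le C\cE(f)$. For bounded $u$ and summable $\tilde u$, summation by parts and the Cauchy--Schwarz inequality give $|\sum u\Delta\tilde u|\le\sqrt{\cE(u)\cE(\tilde u)}$. By \eqref{eq:resolvent},
\begin{equation}\label{eq:replace}
\lambda\Big|\sum F(f,g)(f-\xi)\Big|+\lambda\Big|\sum F(f,g)(g-f)\Big|\le C\cE(f).
\end{equation}
We apply this to the two functions
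\[
F_1(a,b):=a\big(\varphi(b)+\varphi'(b)(b-a)\big),\qquad F_2(a,b):=a(1-a)\varphi(b)\big(\varphi(a)+\varphi(b)\big).
\]
Since $\varphi(b)-\varphi(a)=-(b-a)\varphi(a)\varphi(b)$ and $\varphi'=-\varphi^2$, they satisfy $(1-a)F_1(a,b)=\sigma(a)-(b-a)F_2(a,b)$. Using \eqref{eq:resolvent}, $\eta\xi=0$ and $\eta=(1-f)+(f-\xi)$, we find
\[
\eta J=\lambda\eta F_1(f,g)=\lambda\sigma(f)-\lambda F_2(f,g)(g-f)+\lambda F_1(f,g)(f-\xi).
\]
By \eqref{eq:replace}, $\sum\eta J=\lambda\sum\sigma(f)+O(\cE(f))$. Substituting this in \eqref{eq:LV} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:lower}}\label{pf:lower}

\noindent\textbf{Step 1: Drift of $U$.}
Let $\psi:=k*\varphi(f)$. By Taylor's formula, the symmetry of $k$ and $\sum k^2=O(\lambda)$, we have $\partial_yU=s(y)\psi(y)+O(\lambda)$. Since $\sum\psi\Delta\xi=\sum\varphi(f)\Delta f$, it follows from \eqref{eq:Lxi} that
\[
\cL U=(1+\beta/2)\sum\varphi(f)\Delta f+(\beta/2)\sum\psi d+O(\lambda N).
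\]
As $\varphi$ is convex, Jensen's inequality gives $\psi\ge\varphi(g)$. For $a,b\in[0,1]$, the Cauchy--Schwarz inequality gives
\[
\big(\Phi(b)-\Phi(a)\big)^2\le(b-a)\int_a^b\varphi^2=(b-a)\big(\varphi(a)-\varphi(b)\big).
\]
Summing by parts, we deduce that $\sum\varphi(f)\Delta f\ge\cE(\Phi(f))$. Therefore
\begin{equation}\label{eq:LU}
\cL U\ge\cE(\Phi(f))+(\beta/2)\sum\varphi(g)d-C\lambda N.
\end{equation}

\medskip\noindent\textbf{Step 2: Combine diffusion and growth.}
Since $\sigma$ is Lipschitz, $\Theta(b)-\Theta(a)=\sigma(a)(\Phi(b)-\Phi(a))+O((b-a)^2)$. By $\sigma\ge\sigma^2$ and the inequality of arithmetic and geometric means, we have at every site
\[
\frac{p_w}4|\nabla\Phi(f)|^2+r\sigma(f)\ge\sqrt{p_wr}\,\sigma(f)\,|\nabla\Phi(f)|\ge v|\nabla\Theta(f)|-Cv|\nabla f|^2.
\]
Summing over sites gives
\begin{equation}\label{eq:amgm}
\cE(\Phi(f))+r\sum\sigma(f)\ge v\sum|\nabla\Theta(f)|-Cv\,\cE(f).
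\end{equation}

\medskip\noindent\textbf{Step 3: Absorb the errors.}
By \eqref{eq:LU}, Lemma \ref{lem:corrector} and \eqref{eq:param},
\[
\cL W\ge\cE(\Phi(f))+(1-\delta)r\sum\sigma(f)+\frac{\delta\beta}2\sum\varphi(g)d-C\gamma\,\cE(f)-C(\lambda+\gamma\beta)N.
\]
Because $\varphi\ge1/2$, we have $\sum\varphi(g)d\ge N/2$ and $\cE(\Phi(f))\ge(1-\delta)\cE(\Phi(f))+(\delta/4)\cE(f)$. Together with \eqref{eq:amgm}, this gives
\[
\cL W\ge(1-\delta)v\sum|\nabla\Theta(f)|+\Big(\frac\delta4-C\gamma-Cv\Big)\cE(f)+\Big(\frac\delta4-C\gamma-C\frac\lambda\beta\Big)\beta N.
\]
By \eqref{eq:orders}, the last two coefficients are positive for sufficiently small $\beta$. \qed

\end{document}
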